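\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}


\begin{document}

\title{Self-affine sets, linear relations, and their Lipschitz rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 30L05, 20F65}
\keywords{self-affine set, Lipschitz equivalence, rigidity, projection condition, renormalization, Higman--Thompson group}

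\begin{abstract}
Dust-like self-similar sets with the same contraction ratios are always Lipschitz equivalent. We show that self-affine sets can behave in the opposite way. Consider dust-like self-affine sets in $\R^d$ whose linear parts are strongly irreducible and proximal, and whose cylinders have connected projections along some line. We prove that two such sets have Lipschitz equivalent clopen subsets if and only if they have affinely equivalent ones. We then determine the Lipschitz classes completely for every system in one open family of planar systems, and for almost every system in another. In the second family all bi-Lipschitz self-maps are piecewise affine, and they form a Higman--Thompson group.
\end{abstract}

\maketitle

\section{Introduction}

The attractor of an iterated function system (IFS) is coded by a tree of finite words. Much of its metric geometry is determined by the way in which cylinders of the same size gather into clusters. The augmented trees of Kaimanovich \cite{Ka03} and of Lau and Wang \cite{LaWa09} record these clusters as horizontal components. Luo and Lau \cite{LaLu13} and Luo \cite{Luo16} constructed bi-Lipschitz maps between self-similar sets by rearranging the components, and \cite{Luo16} closes by proposing a study of the same equivalence for more general fractals.

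Here two metric spaces $X$ and $Y$ are {\it Lipschitz equivalent}, written $X\simeq Y$, if some bijection $f:X\to Y$ is Lipschitz and has a Lipschitz inverse.

For self-similar Cantor sets the subject begins with \cite{CoPi88} and \cite{FaMa92}, and its main theme is flexibility. If the pieces are disjoint, only the contraction ratios matter, and the problem becomes algebraic (\cite{RaRuWa12}, \cite{RaZh15}). Even touching pieces can often be pulled apart (\cite{RaRuXi06}, \cite{LaLu13}, \cite{XiXi13}, \cite{Luo16}). Much less is known for self-affine sets. The available results concern Bedford--McMullen carpets (\cite{LiLiMi13}, \cite{RaYaZh20}, \cite{YaZh20}, \cite{BaKo24}), or systems with a single linear part in a metric adapted to it \cite{Luo19}. We know of no classification for systems whose linear parts are in general position.

In this paper we give such a classification for a large class of these systems. The answer is a rigidity theorem: the Lipschitz class of the set remembers its affine structure.

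Let $d,N\ge2$ and let $S_i(x)=A_ix+t_i$, $i\in\Sigma=\{1,\dots,N\}$, be an IFS on $\R^d$, where each $A_i$ is invertible and $\|A_i\|<1$. Its attractor $K=\bigcup_iS_i(K)$ is {\it dust-like} if the union is disjoint. For a word $w=i_1\cdots i_n$ put $S_w=S_{i_1}\circ\cdots\circ S_{i_n}$ and $A_w=A_{i_1}\cdots A_{i_n}$, and call $K_w=S_w(K)$ a {\it cylinder} of length $|w|=n$. Its largest and smallest extents are measured by
$$\alpha(w)=\|A_w\|,\qquad \beta(w)=\|A_w^{-1}\|^{-1}.$$
A set is {\it $\delta$-connected} if any two of its points are joined by a finite sequence in the set with steps at most $\delta$. We write $K\in\cS_d$ if $K$ is dust-like and the following three conditions hold.
\begin{itemize}
\item[(I)] No non-empty finite union of proper non-zero linear subspaces is invariant under all the $A_i$.
\item[(P)] Some limit of the matrices $A_w/\alpha(w)$ has rank one.
\item[(C)] There is $C>0$ such that every $K_w$ is $C\beta(w)$-connected.
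\end{itemize}
The first two are the usual conditions of {\it strong irreducibility} and {\it proximality}. Given (I), the third holds as soon as there is one line along which every cylinder has a connected projection (Lemma \ref{lem-proj}). In the plane this is a form of the projection condition used in \cite{KaKoRo17} and \cite{BaKaYu21}. A self-similar set satisfies (C) trivially, but never (P).

A subset of $K$ is {\it clopen} if it is relatively open and closed. Clopen sets are understood to be non-empty. Our first main result is

\begin{theorem}\label{th-main}
For $K,K'\in\cS_d$ the following are equivalent.

(i) Some clopen subset of $K$ is Lipschitz equivalent to a clopen subset of $K'$.

(ii) Some invertible affine map carries $K$ onto a clopen subset of $K'$.

In particular, if $K\simeq K'$, then each of the two sets is an affine image of a finite union of cylinders of the other.
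\end{theorem}

Thus a Lipschitz class in $\cS_d$ contains only countably many sets up to affine maps, and it occupies a null set of parameters (Corollary \ref{cor-count}).

To pass from clopen subsets to the whole sets, one has to know which clopen subsets of $K$ are equivalent to $K$. This depends on the linear parts. One conformal element makes all of them equivalent.

\begin{theorem}\label{th-conformal}
Let $K\in\cS_d$. Suppose that for some non-empty word $u$ the matrix $A_u$ is a similitude for some Euclidean norm. (For $d=2$ it suffices that $A_u$ has non-real eigenvalues.) Then $K'\in\cS_d$ is Lipschitz equivalent to $K$ if and only if it is an affine image of a finite union of cylinders of $K$.
\end{theorem}

At the other extreme are the {\it dominated} planar systems, for which $\beta(w)/\alpha(w)\to0$ uniformly as $|w|\to\infty$. We call such a system {\it thick} if, in the relevant directions, every interior point of the projection of $K$ is covered twice (Definition \ref{def-thick}). In this case we can generically describe all bi-Lipschitz maps.

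\begin{theorem}\label{th-dominated}
Let $N\ge3$. Outside a Lebesgue null set of planar IFSs with $N$ maps and $\|A_i\|<1/5$, the following holds. If $K\in\cS_2$ is dominated and thick, then every bi-Lipschitz map between clopen subsets of $K$ has the form $S_vS_u^{-1}$ on each sufficiently long cylinder $K_u$ of its domain. Consequently:

(i) $K'\in\cS_2$ is Lipschitz equivalent to $K$ if and only if it is an affine image of a union of $m$ disjoint cylinders of $K$ with $m\equiv1\pmod{N-1}$;

(ii) the group of bi-Lipschitz homeomorphisms of $K$ is the Higman--Thompson group $V_N$.
\end{theorem}

The hypotheses are robust. In every dimension there is a non-empty open set of IFSs almost all of whose attractors lie in $\cS_d$, and for $d=2$ these systems are dominated and thick (Examples \ref{exa-open} and \ref{exa-thick}). Theorem \ref{th-conformal} applies to every member of a non-empty open set of planar systems with four maps (Example \ref{exa-pinwheel}).

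The proof of Theorem \ref{th-main} has three steps. First, (C) forces a bi-Lipschitz map to send each cylinder onto a bounded number of cylinders, so that its renormalizations form a precompact family. This is the analogue of a lemma of Falconer and Marsh \cite{FaMa92}; limits of renormalizations were used for self-similar and self-conformal sets in \cite{LlMa10} and \cite{DeWeXiXi11}. Second, a long thin cylinder looks like a segment, and differentiating along it yields a limit map which preserves one linear functional. The fibred local structure behind this step was found in \cite{BaKa13} and \cite{KaKoRo17}, and was applied to mappings of carpets in \cite{KaOjRo18}. The third step is the new one. By comparing support functions of cylinders, we show that a linear relation satisfied by a map near a given one is satisfied {\it exactly} by the given one (Lemma \ref{lem-key}). Irreducibility then turns one relation into $d$ of them.

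Section 2 constructs the renormalizations. In Section 3 we study linear relations and prove Theorem \ref{th-main}. Section 4 contains the proof of Theorem \ref{th-conformal} and two examples, and Section 5 the proof of Theorem \ref{th-dominated}. The limits of the results are discussed in Section 6.

\section{Components and renormalizations}

Throughout, $K,K'\in\cS_d$ unless stated otherwise, and objects attached to $K'$ carry a prime. We identify a point $x\in K$ with its infinite word. We write $x|_n$ for its prefix of length $n$, and $x\wedge y$ for the longest common prefix of $x\ne y$. The symbol $\asymp$ means equality up to factors that are bounded independently of the words and points involved.

There are constants $0<b\le r<1$ such that, for both systems,
\begin{equation}\label{eq-beta}
b^{|z|}\beta(w)\le\beta(wz)\le r^{|z|}\beta(w).
\end{equation}
The linear span of $K-K$ is non-zero and invariant, so by (I) it is $\R^d$. Hence no cylinder lies in a hyperplane. It follows that for each $n$ there is $c_n>0$ such that
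\begin{equation}\label{eq-span}
\diam M(K_z)\ge c_n\|M\|
\end{equation}
for all words $z$ of length $n$ and all linear maps $M$ from $\R^d$ to $\R^d$ or to $\R$.

For $x,y\in K$ let $\rho(x,y)$ be the infimum of all $\delta$ such that $x$ and $y$ are joined by a finite sequence in $K$ with steps at most $\delta$. Put $\Delta=\min_{i\ne j}\dist(K_i,K_j)$. The first lemma says that the clusters at scale $\delta$ are essentially the cylinders with $\beta(w)\asymp\delta$.

\begin{Lem}\label{lem-chain}
For $x\ne y$ we have $\Delta\beta(x\wedge y)\le\rho(x,y)\le C\beta(x\wedge y)$.
\end{Lem}

\begin{proof}
The upper bound is (C). Let $u=x\wedge y$ and $x\in K_{ui}$. A sequence from $x$ to $y$ has a step from a point $p\in K_{ui}$ to a point $q\notin K_{ui}$. Then $p\wedge q$ is a prefix of $u$, so $|p-q|\ge\Delta\beta(p\wedge q)\ge\Delta\beta(u)$.
\end{proof}

The next lemma is used only to verify (C) in examples.

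\begin{Lem}\label{lem-proj}
Suppose an IFS satisfies (I), and there is a line $V$ through the origin along which every cylinder has a connected projection. Then (C) holds.
\end{Lem}

\begin{proof}
The projection of $K_w$ along $A_u^{-1}V$ is an affine image of the projection of $K_{uw}$ along $V$. So all the lines $A_u^{-1}V$ have the same property as $V$. By (I) they span $\R^d$. Choose a basis of unit vectors $e_1,\dots,e_d$ on these lines.

There is $c>0$ such that for every $w$ some $k$ satisfies $|A_w^{-1}e_k|\ge c/\beta(w)$. Two points of $K_w$ on a line parallel to this $e_k$ are at distance at most $\delta=\beta(w)\diam(K)/c$. If $K_w$ were not $\delta$-connected, it would split into two non-empty compact sets at distance greater than $\delta$. Their projections along $e_k$ would be disjoint, which contradicts connectedness.
\end{proof}

\begin{Def}
Let $g:K\to K'$ be injective and let $u$ be a word. Denote by $v(g,u)$ the longest word $v$ with $g(K_u)\subset K'_v$. The {\rm renormalization} of $g$ at $u$ is
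$$g_u=(S'_{v(g,u)})^{-1}\circ g\circ S_u:\ K\to K'.$$
For an integer $H\ge1$, let $\cM(H)$ be the set of injective maps $g:K\to K'$ such that $g(K)$ is a union of cylinders of length $H$ and, for all $x\ne y$,
\begin{equation}\label{eq-M}
|g(x)\wedge g(y)|\le H(|x\wedge y|+1),\qquad |x\wedge y|\le H(|g(x)\wedge g(y)|+1).
\end{equation}
We give $\cM(H)$ the uniform metric.
\end{Def}

Note that $v(g,uz)=v(g,u)v(g_u,z)$ and $(g_u)_z=g_{uz}$.

\begin{Lem}\label{lem-compact}
The space $\cM(H)$ is compact. If $g_n\to g$ in $\cM(H)$ and $u$ is a word, then $g_n(K_u)=g(K_u)$ for all large $n$. In particular $v(g_n,u)=v(g,u)$ for large $n$, and $(g_n)_u\to g_u$.
\end{Lem}

\begin{proof}
The second inequality in \eqref{eq-M} gives equicontinuity. Both inequalities pass to uniform limits, and there are only finitely many possible images. So $\cM(H)$ is compact.

Let $g\in\cM(H)$ and $k=H(|u|+1)$. Suppose $x\in K_u$, and $y'\ne g(x)$ lies in the same cylinder of length $k$ as $g(x)$. Then $y'=g(y)$ for some $y$, and $|x\wedge y|\ge|u|$ by \eqref{eq-M}. Hence $g(K_u)$ is a union of cylinders of length $k$. The same is true of $g_n(K_u)$. For large $n$ the points $g_n(x)$ and $g(x)$ lie in the same cylinder of length $k$ for every $x$, so the two unions coincide.
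\end{proof}

\begin{Lem}\label{lem-renorm}
Let $f:K\to K'$ be a bi-Lipschitz embedding with clopen image. Then there is $H$ such that $f_w\in\cM(H)$ for all words $w$.
\end{Lem}

\begin{proof}
Choose $\delta_0>0$ smaller than the distance from $f(K)$ to $K'\setminus f(K)$. A sequence in $K'$ that starts in $f(K)$ and has steps at most $\delta_0$ stays in $f(K)$. Since $\rho$ is bounded, it follows that $\rho'(f(x),f(y))\asymp\rho(x,y)$. By Lemma \ref{lem-chain},
\begin{equation}\label{eq-width}
\beta'(f(x)\wedge f(y))\asymp\beta(x\wedge y).
\end{equation}
Let $v=v(f,w)$. Taking the maximum over $x,y\in K_w$ gives $\beta'(v)\asymp\beta(w)$.

For $x\ne y$ in $K$ put $z=x\wedge y$ and $z'=f_w(x)\wedge f_w(y)$. Applying \eqref{eq-width} to $S_w(x)$ and $S_w(y)$, we get
$$\beta'(vz')/\beta'(v)\asymp\beta(wz)/\beta(w).$$
By \eqref{eq-beta} this implies \eqref{eq-M} for $f_w$, for every large $H$ independent of $w$.

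Finally let $x\in K_w$, and let $y'\in K'$ share a prefix of length $|v|+H$ with $f(x)$. Then $\rho'(f(x),y')\le C'r^H\beta'(v)$. For $H$ large, independently of $w$, this forces $y'=f(y)$ with $\rho(x,y)<\Delta\beta(w)$. Hence $y\in K_w$ by Lemma \ref{lem-chain}. So $f_w(K)$ is a union of cylinders of length $H$.
\end{proof}

A subset $\cG$ of $\cM(H)$ is {\it invariant} if $g\in\cG$ implies $g_i\in\cG$ for all $i\in\Sigma$. For $f$ as in Lemma \ref{lem-renorm}, let $\cG(f)$ be the set of all limits of sequences $f_{w_n}$ with $|w_n|\to\infty$. By the last two lemmas, $\cG(f)$ is non-empty, compact and invariant.

\section{Linear relations and proof of Theorem \ref{th-main}}

\begin{Def}
A {\rm linear relation} of $g\in\cM(H)$ is a pair $(\ell,\ell')$ of linear functionals on $\R^d$ such that $\ell'\circ g-\ell$ is constant on $K$. The vector space of all linear relations of $g$ is denoted by $R(g)$.
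\end{Def}

Neither $K$ nor $g(K)$ lies in a hyperplane, so each member of a relation determines the other. Hence $\dim R(g)\le d$. Equality holds exactly when $g$ is the restriction of an invertible affine map, and then we simply call $g$ {\it affine}. Relations pass to renormalizations:
\begin{equation}\label{eq-rel}
(\ell,\ell')\in R(g)\quad\Longrightarrow\quad(\ell A_u,\ \ell'A'_{v(g,u)})\in R(g_u).
\end{equation}

A limit of relations of maps $g_n\to g$ is clearly a relation of $g$. The key lemma says that no limit needs to be taken.

\begin{Lem}\label{lem-key}
If $g_n\to g$ in $\cM(H)$, then $R(g_n)\subset R(g)$ for all large $n$.
\end{Lem}

\begin{proof}
Suppose not, and pass to a subsequence along which the inclusion fails. Fix an inner product on the space of pairs of functionals. Choose a relation of $g_n$ outside $R(g)$ and, after scaling, write it as
$$(\ell_n+m_n,\ \ell_n'+m_n'),$$
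where $(\ell_n,\ell_n')\in R(g)$ and $(m_n,m_n')$ is a unit vector orthogonal to $R(g)$. We may assume that $(m_n,m_n')\to(m,m')$. Let $c_n$ and $d_n$ be the constants with
$$(\ell_n'+m_n')\circ g_n=\ell_n+m_n+c_n,\qquad \ell_n'\circ g=\ell_n+d_n\quad\text{on }K.$$

Fix a word $u$. For large $n$ we have $g_n(K_u)=g(K_u)$ by Lemma \ref{lem-compact}. Taking maxima over $K_u$ in the two identities gives
\begin{align*}
c_n&=\max_{g(K_u)}(\ell_n'+m_n')-\max_{K_u}(\ell_n+m_n),\\
d_n&=\max_{g(K_u)}\ell_n'-\max_{K_u}\ell_n.
\end{align*}
For any compact set $E$ and functionals $p,q$, the number $\max_E(p+q)-\max_Ep$ lies between $\min_Eq$ and $\max_Eq$. Therefore
$$c_n-d_n\in\conv m_n'(g(K_u))-\conv m_n(K_u)\quad\text{for all large }n.$$
Taking $u$ empty shows that $c_n-d_n$ is bounded. So we may assume that it converges to a number $c$, which does not depend on $u$. Then
$$c\in\conv m'(g(K_u))-\conv m(K_u)\quad\text{for every word }u.$$
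Let $K_u$ shrink to a point $x$. We obtain $m'(g(x))-m(x)=c$ for all $x\in K$. Thus the unit vector $(m,m')$ belongs to $R(g)$ and is orthogonal to it, a contradiction.
\end{proof}

\begin{Cor}\label{cor-finite}
$\cM(H)$ contains only finitely many affine maps.
\end{Cor}

\begin{proof}
Let $a_n\to g$ with each $a_n$ affine. For large $n$ we have $R(a_n)\subset R(g)$, so $g$ is affine and has the same linear part as $a_n$. Since also $a_n(K)=g(K)$ for large $n$, the translation parts agree. The claim follows by compactness.
\end{proof}

\begin{Prop}\label{prop-affine}
Let $\cG\subset\cM(H)$ be compact and invariant. If some member of $\cG$ has a non-zero linear relation, then $\cG$ contains an affine map.
\end{Prop}

\begin{proof}
Let $k\ge1$ be the largest value of $\dim R(g)$ on $\cG$, and let $\cG_k$ be the set where it is attained. By Lemma \ref{lem-key}, $\cG_k$ is closed and $R$ is locally constant on it. So $R$ takes only finitely many values on $\cG_k$.

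For $g\in\cG_k$ let $W(g)$ be the $k$-dimensional space of first components of relations of $g$. By \eqref{eq-rel} and the maximality of $k$, we have $g_i\in\cG_k$ and $W(g_i)=W(g)A_i$. Hence the annihilators of the spaces $W(g)$ form a finite family of $(d-k)$-dimensional subspaces of $\R^d$. Each $A_i^{-1}$ maps this family into itself, and therefore permutes it. By (I), $k=d$.
\end{proof}

It remains to produce one relation. This takes two successive limits.

\begin{Lem}\label{lem-line}
Let $f$ be as in Lemma \ref{lem-renorm}. Suppose that $f_{w_n}\to g$ and that $A_{w_n}/\alpha(w_n)$ converges to a rank one map $x\mapsto\ell(x)e$, where $|e|=1$. Then $\ell(K)$ is a non-degenerate interval. Moreover, a subsequence of $A'_{v(f,w_n)}/\alpha(w_n)$ converges to a matrix $M'$, and
$$M'\circ g=h\circ\ell\quad\text{on }K$$
for some bi-Lipschitz embedding $h:\ell(K)\to\R^d$.
\end{Lem}

\begin{proof}
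The limit matrix is singular, so $\beta(w_n)/\alpha(w_n)\to0$. By (C), the set $A_{w_n}(K)/\alpha(w_n)$ is $C\beta(w_n)/\alpha(w_n)$-connected. These sets converge to $\ell(K)e$ in the Hausdorff metric, so $\ell(K)$ is connected. It is not a point, by \eqref{eq-span}.

Put $v_n=v(f,w_n)$. Since $f$ is bi-Lipschitz,
\begin{equation}\label{eq-bilip}
|A'_{v_n}(f_{w_n}(x)-f_{w_n}(y))|\asymp|A_{w_n}(x-y)|,\qquad x,y\in K.
\end{equation}
The set $f_{w_n}(K)$ contains a cylinder of length $H$. By \eqref{eq-span} the matrices $A'_{v_n}/\alpha(w_n)$ are therefore bounded. Let $M'$ be a limit point. Dividing \eqref{eq-bilip} by $\alpha(w_n)$ and passing to the limit gives $|M'g(x)-M'g(y)|\asymp|\ell(x)-\ell(y)|$, which is the claim.
\end{proof}

\begin{Lem}\label{lem-zoom}
Let $g\in\cG(f)$. Suppose that $\ell'\circ g=h\circ\ell$ on $K$, where $\ell,\ell'$ are functionals and $\ell(K)$ is an interval. Let $t$ be an interior point of $\ell(K)$ at which $h$ has a non-zero derivative, and let $x\in K$ satisfy $\ell(x)=t$. Then every limit point of the sequence $g_{x|_n}$ has a non-zero linear relation.
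\end{Lem}

\begin{proof}
Put $u_n=x|_n$, $v_n=v(g,u_n)$ and $s_n=\|\ell A_{u_n}\|$, so that $0<s_n\to0$. For $y\in K$ we have $|\ell(S_{u_n}y)-t|\le s_n\diam K$ and $\ell'(S'_{v_n}g_{u_n}(y))=h(\ell(S_{u_n}y))$. Hence, uniformly in $y$,
$$\frac{\ell'A'_{v_n}}{s_n}\big(g_{u_n}(y)\big)=h'(t)\,\frac{\ell A_{u_n}}{s_n}(y)+c_n+o(1),$$
where the $c_n$ are constants. The functionals $\ell A_{u_n}/s_n$ have norm one. So the left side has bounded oscillation, and the functionals $\ell'A'_{v_n}/s_n$ are bounded by \eqref{eq-span}. Any subsequence along which $g_{u_n}$ converges has a further subsequence along which both sequences of functionals converge. Their limits give a non-zero relation.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-main}:}
Clearly (ii) implies (i). Assume (i). Restricting to a cylinder $K_w$ and composing with $S_w$, we obtain a bi-Lipschitz embedding $f:K\to K'$ with clopen image.

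By (P) and compactness, there are words $w_n$ with $|w_n|\to\infty$ to which Lemma \ref{lem-line} applies. Some coordinate $h_1$ of the resulting map $h$ is a non-constant Lipschitz function on the interval $\ell(K)$. So $h_1$ has a non-zero derivative at some interior point. If $\ell'$ is the corresponding row of $M'$, then $\ell'\circ g=h_1\circ\ell$.

By Lemma \ref{lem-zoom}, some member of $\cG(f)$ has a non-zero linear relation. By Proposition \ref{prop-affine}, $\cG(f)$ contains an affine map. Its image is a finite union of cylinders of $K'$, which proves (ii). The last assertion follows because (i) is symmetric in $K$ and $K'$. \hfill$\Box$

\section{Lipschitz equivalence of self-affine sets}

We first record how small the Lipschitz classes are.

\begin{Cor}\label{cor-count}
Let $K\in\cS_d$. The IFSs with attractor $K'\in\cS_d$ and $K'\simeq K$ form countably many affine conjugacy classes. For each number of maps, they form a Lebesgue null set of parameters.
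\end{Cor}

\begin{proof}
There are countably many clopen subsets of $K$, so by Theorem \ref{th-main} there are countably many sets $K'$ up to affine maps. Each map of a dust-like IFS for $K'$ carries $K'$ onto a clopen subset of itself. By Lemma \ref{lem-renorm} and Corollary \ref{cor-finite}, only countably many affine maps do this. Finally, a conjugacy class has dimension at most $d^2+d$, while the systems with $N\ge2$ maps form an open set of dimension $N(d^2+d)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-conformal}:}
By Theorem \ref{th-main}, it suffices to show that $K$ is Lipschitz equivalent to each of its clopen subsets. Write $mK$ for a union of $m$ disjoint affine copies of $K$. Its Lipschitz class depends only on $m$, and every clopen subset has this form. So it is enough to prove that $K\simeq2K$. We shift pieces towards a fixed point, as one does for self-similar sets.

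Use the norm in which $S_u$ is a similitude. Let $\lambda<1$ be its ratio and $p$ its fixed point. The set $K\setminus\{p\}$ is the disjoint union of the pieces $S_u^j(K_y)$, where $j\ge0$, $|y|=|u|$ and $y\ne u$. Two points in different pieces, with exponents $j\le j'$, are at distance $\asymp\lambda^j$. The same holds for the distance from $p$ to a point with exponent $j$.

Fix a word $z\ne u$ with $|z|=|u|$. Define $\psi=S_u$ on $\bigcup_{j\ge0}S_u^j(K_z)$, and let $\psi$ be the identity elsewhere. Then $\psi$ is a similitude on each piece, sends distinct pieces to distinct pieces, and changes exponents by at most one. So $\psi$ is a bi-Lipschitz map from $K$ onto $K\setminus K_z$.

With $m=N^{|u|}-1$, this says that $K\simeq mK$. Since $K$ is also a union of $m+1$ disjoint cylinders, we get $K\simeq mK\sqcup K\simeq2K$. \hfill$\Box$

\medskip

We now give two open families. The first consists of thin horizontal plates whose shadows overlap.

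\begin{Exa}\label{exa-open}
Write points of $\R^d$ as $(x,y)\in\R^{d-1}\times\R$, and let $N=91^{d-1}$. For $a\in\{0,\frac1{100},\dots,\frac{90}{100}\}^{d-1}$ let
$$S_a(x,y)=\Big(\frac x{10}+a,\ \frac y{2N}+b_a\Big),$$
where the $b_a$ enumerate $0,\frac1N,\dots,\frac{N-1}N$. In a non-empty open set of systems close to this one, almost every attractor belongs to $\cS_d$.
\end{Exa}

\begin{proof}
The images of the unit cube are disjoint and lie in it. So the attractor is dust-like, and this persists under perturbation.

Let $\cV$ be the set of lines through the origin making an angle at most $\eta$ with the $y$-axis, and let $D=[\frac14,\frac34]^{d-1}\times\{0\}$. The open cubes $a+(\frac1{40},\frac3{40})^{d-1}$ cover $[\frac14,\frac34]^{d-1}$, and cubes with neighbouring indices overlap. Fix $\eta$ small, and then restrict to a small neighbourhood of the given system. There the following hold:

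(a) $A_a^{-1}\cV\subset\cV$ for all $a$;

(b) every line with direction in $\cV$ that meets $D$ meets some $S_a(D)$;

(c) for neighbouring $a,a'$ and each $V\in\cV$, some line parallel to $V$ meets both $S_a(D)$ and $S_{a'}(D)$.

By (a) and (b), a line as in (b) meets $S_w(D)$ for arbitrarily long words $w$, so it meets $K$. Hence the line in (c) meets both $K_a$ and $K_{a'}$.

We now argue as in Hata's criterion \cite{Ha85}. By induction on $n$, for every $V\in\cV$ the projections along $V$ of the cylinders of length $n$ have a connected intersection graph. Their diameters tend to zero, so the projection of $K$ is connected. By (a), the same is true of every cylinder. Thus (I) implies (C), by Lemma \ref{lem-proj}.

Condition (P) holds on the non-empty open subset where some $A_a$ has a simple eigenvalue of strictly largest modulus. If (I) fails, then for some $n\ge1$ the matrices $A_a^n$ have a common proper non-zero invariant subspace. For each $n$ this confines the parameters to a proper algebraic subset. So (I) holds almost everywhere.
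\end{proof}

The second family is a pinwheel.

\begin{Exa}\label{exa-pinwheel}
There is a non-empty open set of planar IFSs with four maps, all of which satisfy the hypotheses of Theorem \ref{th-conformal}.
\end{Exa}

\begin{proof}
Let $P_0=(0,0)$, $P_1=(1,0)$ and $P_2=(\frac12,\frac{\sqrt3}2)$. With indices modulo $3$, put
$$I_k=\{P_k+s(P_{k+1}-P_k):-\tfrac12\le s\le\tfrac9{10}\},\qquad E=I_0\cup I_1\cup I_2.$$
The three segments are disjoint. The segment joining the endpoint $s=-\frac12$ of $I_1$ to the endpoint $s=\frac9{10}$ of $I_2$ crosses $I_0$ transversally at $(\frac14,0)$. By symmetry, each $I_k$ meets the convex hull of the other two. Hence all projections of $E$ are intervals.

The orthogonal projection of $E$ to the line of $I_k$ has length $\frac74$, while $I_k$ has length $\frac75$. Let $S_k$ be this projection followed by the increasing affine map of its range onto $I_k$. It is a contraction of rank one. Let $S_3$ be a similitude with rotation angle $\pi/3$ that maps $\conv E$ into the open triangle $P_0P_1P_2$. The attractor of these four maps has disjoint pieces, and the first three are $I_0,I_1,I_2$.

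Consider any system of invertible maps close to this one. Its pieces are still disjoint. For $k\le2$, the hull $\conv K_k$ still meets the hull of the other two of $K_0,K_1,K_2$, and $K_3$ lies in the hull of these three. So for every functional $\ell$ the intervals $\conv\ell(K_i)$ cover $\conv\ell(K)$. Iterating, we see that the intervals $\conv\ell(K_w)$ with $|w|=n$ cover $\conv\ell(K)$. Hence every projection of $K$, and so of every cylinder, is an interval.

The matrix $A_0$ has real eigenvalues of different moduli. This gives (P), and shows that a finite invariant set of lines consists of at most two lines. The matrix $A_3$ has eigenvalues with arguments close to $\pm\pi/3$, so it preserves no such set. Thus (I) holds, and (C) follows from Lemma \ref{lem-proj}. Finally, $A_3$ has non-real eigenvalues.
\end{proof}

\section{Bi-Lipschitz maps of dominated systems}

In this section $K=K'\in\cS_2$ is dominated. Then every limit of $A_w/\alpha(w)$ as $|w|\to\infty$ has rank one. Let $\cF$ be the set of non-zero functionals whose kernel is the kernel of such a limit. Then $\cF A_i\subset\cF$ for all $i$. As in Lemma \ref{lem-line}, $\ell(K)$ is an interval for every $\ell\in\cF$.

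\begin{Def}\label{def-thick}
The system is {\rm thick} if for every $\ell\in\cF$ and every interior point $t$ of $\ell(K)$ there are two disjoint cylinders $K_u$ and $K_v$ such that $t$ is interior to both $\ell(K_u)$ and $\ell(K_v)$.
\end{Def}

The definition can be applied again inside $K_u$ and $K_v$, and so on. Hence, for a thick system and $t$ interior to $\ell(K)$, the set
$$X_t=\{x\in K:\ t\text{ is interior to }\ell(K_{x|_n})\text{ for all }n\}$$
is uncountable. Its points satisfy $\ell(x)=t$, and each is a limit both of points with $\ell<t$ and of points with $\ell>t$.

Let $\Gamma$ be the countable group of affine maps generated by the $S_i$. We use two conditions, which will be shown to be generic.
\begin{itemize}
\item[(G1)] The identity is the only element of $\Gamma$ whose linear part has eigenvalue $1$.
\item[(G2)] If an affine map $a$ carries $K$ onto a clopen subset of $K$, then for every long word $u$ there is a word $v$ with $aS_u=S_v$. In particular $a\in\Gamma$.
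\end{itemize}
By (G1), two elements $a,b\in\Gamma$ are equal if they agree at two points, or if $\ell'\circ a=\ell'\circ b$ for some functional $\ell'\ne0$.

\begin{Prop}\label{prop-piecewise}
Suppose the system is thick and satisfies (G1) and (G2). Then every bi-Lipschitz embedding $f:K\to K$ with clopen image is affine on all sufficiently long cylinders.
\end{Prop}

\begin{proof}
Let $\cG=\cG(f)\subset\cM(H)$, and let $\cA$ be the set of affine maps in $\cG$. It is invariant. It is finite by Corollary \ref{cor-finite}, and it lies in $\Gamma$ by (G2).

\smallskip
{\it Step 1. There is $\varepsilon>0$ with the following property. Let $g\in\cG\cup\{f\}$ and $x\in K$, and suppose that $\dist(g_{x|_n},\cA)<\varepsilon$ for all $n\ge n_0$. Then $g(x)=a(x)$ for some $a\in\Gamma$ which depends only on $g$ and $x|_{n_0}$.}

Let $2\eta>0$ be less than the distance between any two members of $\cA$. By Lemma \ref{lem-compact} we can choose $\varepsilon\le\eta$ so that, for $p\in\cM(H)$ and $a\in\cA$ with $\dist(p,a)<\varepsilon$, we have
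$$p(K)=a(K),\qquad v(p,i)=v(a,i),\qquad\dist(p_i,a_i)<\eta\quad(i\in\Sigma).$$
Let $a^{(n)}\in\cA$ be the map within $\varepsilon$ of $g_{x|_n}$. If $i$ is the $(n+1)$-th letter of $x$, then $a^{(n+1)}=(a^{(n)})_i$. Hence the map
$$a=S_{v(g,x|_n)}\,a^{(n)}\,S_{x|_n}^{-1}$$
is the same for all $n\ge n_0$. It satisfies $a(K_{x|_n})=g(K_{x|_n})$ for these $n$, and so $a(x)=g(x)$.

\smallskip
{\it Step 2. If $g\in\cG$ has a non-zero linear relation, then $g\in\cA$.}

Let $\ell'\circ g=\ell+c$ be such a relation, and let $u$ be a non-empty word. Apply Proposition \ref{prop-affine} to the closure of the set of all $g_{uz}$, where $z$ ranges over all words. This closure contains some $a^*\in\cA$. By Lemmas \ref{lem-compact} and \ref{lem-key}, there is a word $w=uz$ with $g_w(K)=a^*(K)$ and $R(g_w)\subset R(a^*)$.

Put $a=S_{v(g,w)}a^*S_w^{-1}\in\Gamma$. Then $a(K_w)=g(K_w)$, and $\ell'\circ a-\ell$ is constant by \eqref{eq-rel}. Taking maxima over $K_w$ shows that this constant is $c$. So $\ell'\circ a=\ell+c$, and by (G1) the map $a$ does not depend on $u$. Thus every cylinder contains a cylinder on which $g$ and $a$ have the same image. By continuity, $g=a$.

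\smallskip
{\it Step 3. $\cG=\cA$.}

Let $g=\lim f_{w_n}\in\cG$. By domination, Lemma \ref{lem-line} applies along a subsequence. The lengths of the words $v(f,w_n)$ tend to infinity, so the matrix $M'$ has rank one as well. Hence $\ell'\circ g=h\circ\ell$, where $\ell\in\cF$, $\ell'\ne0$, and $h$ is a real bi-Lipschitz function on the interval $J=\ell(K)$. By Step 2 it suffices to show that $h$ is affine.

Let $\Gamma_0$ be the set of $a\in\Gamma$ such that $\ell'\circ a=k_a\circ\ell$ for some affine function $k_a$ on $\R$. Let $t$ be an interior point of $J$ at which $h$ is differentiable, and let $x\in X_t$. By Lemma \ref{lem-zoom} and Step 2, all limit points of $g_{x|_n}$ lie in $\cA$. By Step 1, $g(x)=a(x)$ for some $a\in\Gamma$. Since $X_t$ is uncountable, the same $a$ serves for two points $x\ne y$ of $X_t$. Then $\ell'(a(x))=h(t)=\ell'(a(y))$, and $x-y$ spans $\ker\ell$. We conclude that
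\begin{equation}\label{eq-ae}
\text{for almost every }t\in J\text{ there is }a\in\Gamma_0\text{ with }h(t)=k_a(t).
\end{equation}

Let $\Gamma_\ell$ be the group of all $c\in\Gamma$ such that $\ell\circ c=j_c\circ\ell$ for some affine function $j_c$. The slope of $j_c$ is an eigenvalue of the linear part of $c$. By (G1), taking the slope is an injective homomorphism. So $\Gamma_\ell$ is abelian, and $j_c$ has exactly one fixed point when $c$ is not the identity. Hence all the $j_c$ have a common fixed point $t_0$. For $a,b\in\Gamma_0$ we have $b^{-1}a\in\Gamma_\ell$ and $j_{b^{-1}a}=k_b^{-1}k_a$. So all the $k_a$ take the same value $s_0$ at $t_0$.

The function $(h(t)-s_0)/(t-t_0)$ is locally Lipschitz on $J\setminus\{t_0\}$. By \eqref{eq-ae} it takes countably many values outside a null set, so its range is null. It is therefore constant on each component of $J\setminus\{t_0\}$. If $t_0$ is not interior to $J$, then $h$ is affine and we are done.

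Otherwise $h$ equals affine functions $k_-$ and $k_+$ on the two sides of $t_0$. Let $K_u$ be a cylinder on which $\ell<t_0$. Then $g_u$ has a non-zero relation. By Step 2, $g$ coincides on $K_u$ with some $a\in\Gamma$, and $\ell'\circ a=k_-\circ\ell$. By (G1) this map $a=a_-$ does not depend on $u$. Thus $g=a_-$ on $K\cap\{\ell<t_0\}$, and likewise $g=a_+$ on $K\cap\{\ell>t_0\}$. By continuity $a_-$ and $a_+$ agree on $X_{t_0}$, so they are equal by (G1). Hence $k_-=k_+$, and $h$ is affine.

\smallskip
By Step 3 and compactness, there is $n_0$ such that $\dist(f_w,\cA)<\varepsilon$ whenever $|w|\ge n_0$. By Step 1, $f$ is affine on each cylinder of length $n_0$.
\end{proof}

\begin{Lem}\label{lem-generic}
Let $N\ge3$. Outside a null set of planar IFSs with $\|A_i\|<1/5$, every system with attractor in $\cS_2$ satisfies (G1) and (G2).
\end{Lem}

\begin{proof}
For a non-trivial reduced word $W$ in the generators and their inverses, $\det(A_W-I)$ is a rational function of the matrix entries. It is not identically zero, because $SL_2(\R)$ contains a free group of rank $N$ all of whose non-trivial elements are hyperbolic. So (G1) holds almost everywhere.

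For $t=(t_1,\dots,t_N)$ let $\pi_t:\Sigma^\infty\to\R^2$ be the coding map. It is linear in $t$. An affine map $a$ as in (G2) induces an injection $\tau:\Sigma^\infty\to\Sigma^\infty$ with clopen image and $a\circ\pi_t=\pi_t\circ\tau$. By Lemma \ref{lem-renorm} and Corollary \ref{cor-finite}, $a$ has finitely many renormalizations. So $\tau$ is described by a finite table, which lists the word $v(a_u,i)$ and the next state $a_{ui}$ for each state $a_u$ and each letter $i$. Hence only countably many maps $\tau$ occur, over all parameters.

Fix one of them. The existence of $a$ implies that the $4\times4$ determinant with rows
$$\big(1,\ \pi_t(\omega_j),\ \ell(\pi_t(\tau\omega_j))\big),\qquad j=1,\dots,4,$$
vanishes for all $\omega_1,\dots,\omega_4\in\Sigma^\infty$ and all functionals $\ell$. This is a closed condition on the parameters. By Fubini's theorem it suffices to prove the following. If, for some linear parts satisfying (I), the determinants vanish for a set of $t$ of positive measure, then for every long $u$ there is $v$ with $\tau(u\omega)=v\omega$ for all $\omega$.

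The determinants are polynomials in $t$, so they vanish for all $t$. For any $t$, the image of $\pi_t$ is either a point or, by (I), is not contained in a line. In the second case the determinants show that $\pi_t\circ\tau$ is an affine function of $\pi_t$. In both cases
\begin{equation}\label{eq-coincide}
\pi_t(\omega)=\pi_t(\omega')\quad\Longrightarrow\quad\pi_t(\tau\omega)=\pi_t(\tau\omega').
\end{equation}

Call the two letters at which $\omega\ne\omega'$ first differ their {\it branching pair}. Since $\|A_i\|<1/5$, there is $\kappa<1/2$ with the following property. If the branching pair is $\{i,j\}$, then $\pi_t(\omega)=\pi_t(\omega')$ is equivalent to an equation $t_i-t_j=E(t)$, where $E$ is linear and $|E(t)|\le\kappa\max_k|t_k|$.

We claim that $\tau$ preserves branching pairs. Suppose that $\tau\omega,\tau\omega'$ have the pair $\{i',j'\}$, with $i'\notin\{i,j\}$. Let $t_{i'}$ be a unit vector, and let $t_k=0$ for $k\ne i,i'$. By the contraction principle, there is $t_i$ with $|t_i|\le\kappa$ and $\pi_t(\omega)=\pi_t(\omega')$. But $|t_{i'}-t_{j'}|\ge1-\kappa>\kappa$, which contradicts \eqref{eq-coincide}. This proves the claim.

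Write $[u]$ for the set of sequences beginning with $u$. Take points of $[ui]$, $[uj]$ and $[uk]$, where $i,j,k$ are distinct, and let $v$ be the longest common prefix of their three images. One image, say the first, differs from both others in the next letter. The two branching pairs so obtained are $\{i,j\}$ and $\{i,k\}$. Hence the three images lie in $[vi]$, $[vj]$ and $[vk]$ respectively. Any two of the three points determine $v$. Changing one point at a time, we see that $v=v(u)$ depends only on $u$, and that $\tau[ui]\subset[v(u)i]$ for all $i$.

It follows that $\tau[u]=\tau(\Sigma^\infty)\cap[v(u)]$. The image of $\tau$ is clopen, so $\tau[u]=[v(u)]$ for long $u$. For such $u$ we get $v(ui)=v(u)i$, and hence $\tau(u\omega)=v(u)\omega$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th-dominated}:}
Discard the null set of Lemma \ref{lem-generic}. Let $f$ be a bi-Lipschitz map between clopen subsets of $K$, and write its domain as a finite union of cylinders $K_w$. Applying Proposition \ref{prop-piecewise} and then (G2) to each $f\circ S_w$ gives the first assertion. Conversely, a bijection between clopen sets that has the form $S_vS_u^{-1}$ on each of finitely many cylinders is bi-Lipschitz. The bijections of $K$ of this form are, by definition, the elements of $V_N$ \cite{Hi74}. This proves (ii).

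If $K'\simeq K$, then by Theorem \ref{th-main} the set $K'$ is an affine image of a clopen set $U\subset K$, and $K\simeq U$. By the first assertion, $U$ is a disjoint union of $N^n$ cylinders for some $n$, and $N^n\equiv1\pmod{N-1}$. Conversely, if $m\equiv1\pmod{N-1}$, then $K$ can be partitioned into $m$ cylinders. So $K$ is Lipschitz equivalent to any union of $m$ disjoint cylinders. This proves (i). \hfill$\Box$

\begin{Exa}\label{exa-thick}
For $d=2$, all systems sufficiently close to the one in Example \ref{exa-open} are dominated and thick. So Theorem \ref{th-dominated} applies to almost all of them.
\end{Exa}

\begin{proof}
Number the maps by $j=100a\in\{0,\dots,90\}$, and take $\eta$ and the neighbourhood small. If $\ker\ell\in\cV$, then $\ker(\ell A_j)\in\cV$ and $\|\ell A_j\|\ge\|\ell\|/11$. Also $|\det A_j|\le1/1800$. Hence
$$\beta(w)/\alpha(w)=|\det A_w|/\alpha(w)^2\le(121/1800)^{|w|},$$
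and the system is dominated. Suppose $A_w/\alpha(w)$ tends to the map $x\mapsto\ell(x)e$. Choose $\ell_0$ with $\ker\ell_0\in\cV$ and $\ell_0(e)\ne0$. Then $\ell_0A_w/\alpha(w)\to\ell_0(e)\ell$, so $\ker\ell\in\cV$. Thus every member of $\cF$ has its kernel in $\cV$.

Let $\ker\ell\in\cV$ and $\ell(1,0)>0$; both properties pass to $\ell A_j$. Rescale the interval $\ell(K)$ to $[0,1]$. Then the endpoints of $\ell(K_j)$ are within $10^{-3}$ of $\frac j{100}$ and $\frac j{100}+\frac1{10}$. So every $s\in[0.02,0.98]$ is interior to two of these intervals. If $0<s<0.02$, then $s$ is interior to $\ell(K_0)$, whose left endpoint is $0$, and its relative position in that interval lies between $9s$ and $11s$. After finitely many such steps the relative position lies in $[0.02,0.22]$, and the previous case applies inside a cylinder. The right end is treated in the same way.
\end{proof}

\section{Concluding remarks and open questions}

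Condition (C) cannot simply be omitted. In Example \ref{exa-thick}, keep only the maps with $j=0,30,60,90$. For all nearby systems and all $\ell$ with kernel in $\cV$, the sets $\ell(K_j)$ are at distance at least $c\|\ell\|$ from one another. It follows that $|x-y|\asymp\alpha(x\wedge y)$. So the translations can be varied without changing the Lipschitz class, just as for self-similar sets. These attractors have dimension less than one, whereas every set in $\cS_d$ projects onto an interval. Our method says nothing about sets of large dimension whose projections have gaps, because a cylinder might then be scattered among many cylinders.

\medskip
\textbf{Q1.} Does Theorem \ref{th-main} hold for all dust-like planar sets of Hausdorff dimension greater than one that satisfy (I) and (P)?
\medskip

For a general $K\in\cS_d$ we have classified only up to passing to clopen subsets. The global classification is proved under the hypotheses of Theorems \ref{th-conformal} and \ref{th-dominated}, and the two answers differ. In the first case $K\simeq K_1\cup K_2$. In the second this fails, since the number of cylinders in a partition of a clopen set is well defined modulo $N-1$.

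\medskip
\textbf{Q2.} For an arbitrary $K\in\cS_d$, which clopen subsets of $K$ are Lipschitz equivalent to $K$?
\medskip

Finally, we used the disjointness of the pieces to identify clusters with cylinders. When pieces touch, a cluster may contain cylinders of very different shapes, and the augmented trees of \cite{Luo16} seem to be the natural tool for keeping track of them. It would be interesting to know whether the rigidity persists under the open set condition, in particular for connected self-affine sets, and whether it extends to quasisymmetric maps.

\begin{thebibliography}{99}

\bibitem{BaKo24} A. Banaji and I. Kolossv\'ary, {\it Intermediate dimensions of Bedford--McMullen carpets with applications to Lipschitz equivalence}, Adv. Math. 449 (2024).

\bibitem{BaKa13} C. Bandt and A. K\"aenm\"aki, {\it Local structure of self-affine sets}, Ergodic Theory Dynam. Systems 33 (2013), 1326--1337.

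\bibitem{BaKaYu21} B. B\'ar\'any, A. K\"aenm\"aki and H. Yu, {\it Finer geometry of planar self-affine sets}, arXiv:2107.00983.

\bibitem{CoPi88} D. Cooper and T. Pignataro, {\it On the shape of Cantor sets}, J. Differential Geom. 28 (1988), 203--221.

\bibitem{DeWeXiXi11} J. Deng, Z.-Y. Wen, Y. Xiong and L.-F. Xi, {\it Bilipschitz embedding of self-similar sets}, J. Anal. Math. 114 (2011), 63--97.

\bibitem{FaMa92} K. J. Falconer and D. T. Marsh, {\it On the Lipschitz equivalence of Cantor sets}, Mathematika 39 (1992), 223--233.

\bibitem{Ha85} M. Hata, {\it On the structure of self-similar sets}, Japan J. Appl. Math. 2 (1985), 381--414.

\bibitem{Hi74} G. Higman, {\it Finitely presented infinite simple groups}, Notes on Pure Mathematics 8, Australian National University, Canberra, 1974.

\bibitem{KaKoRo17} A. K\"aenm\"aki, H. Koivusalo and E. Rossi, {\it Self-affine sets with fibred tangents}, Ergodic Theory Dynam. Systems 37 (2017), 1915--1934.

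\bibitem{KaOjRo18} A. K\"aenm\"aki, T. Ojala and E. Rossi, {\it Rigidity of quasisymmetric mappings on self-affine carpets}, arXiv:1607.02244.

\bibitem{Ka03} V. A. Kaimanovich, {\it Random walks on Sierpi\'nski graphs: hyperbolicity and stochastic homogenization}, Fractals in Graz 2001, Birkh\"auser, 2003, 145--183.

\bibitem{LaWa09} K.-S. Lau and X.-Y. Wang, {\it Self-similar sets as hyperbolic boundaries}, Indiana Univ. Math. J. 58 (2009), 1777--1795.

\bibitem{LiLiMi13} B. Li, W. Li and J. J. Miao, {\it Lipschitz equivalence of McMullen sets}, Fractals 21 (2013), 1350022.

\bibitem{LlMa10} M. Llorente and P. Mattila, {\it Lipschitz equivalence of subsets of self-conformal sets}, Nonlinearity 23 (2010), 875--882.

\bibitem{Luo16} J. J. Luo, {\it Self-similar sets, simple augmented trees, and their Lipschitz equivalence}, arXiv:1612.00209.

\bibitem{Luo19} J. J. Luo, {\it On the Lipschitz equivalence of self-affine sets}, Math. Nachr. 292 (2019).

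\bibitem{LaLu13} J. J. Luo and K.-S. Lau, {\it Lipschitz equivalence of self-similar sets and hyperbolic boundaries}, Adv. Math. 235 (2013), 555--579.

\bibitem{RaRuWa12} H. Rao, H.-J. Ruan and Y. Wang, {\it Lipschitz equivalence of Cantor sets and algebraic properties of contraction ratios}, Trans. Amer. Math. Soc. 364 (2012), 1109--1126.

\bibitem{RaRuXi06} H. Rao, H.-J. Ruan and L.-F. Xi, {\it Lipschitz equivalence of self-similar sets}, C. R. Math. Acad. Sci. Paris 342 (2006), 191--196.

\bibitem{RaYaZh20} H. Rao, Y.-M. Yang and Y. Zhang, {\it The bi-Lipschitz classification of Bedford--McMullen carpets (I): Invariance of multifractal spectrum and measure preserving property}, arXiv:2005.07451.

\bibitem{RaZh15} H. Rao and Y. Zhang, {\it Higher dimensional Frobenius problem and Lipschitz equivalence of Cantor sets}, arXiv:1411.7116.

\bibitem{XiXi13} L.-F. Xi and Y. Xiong, {\it Lipschitz equivalence class, ideal class and the Gauss class number problem}, arXiv:1304.0103.

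\bibitem{YaZh20} Y.-M. Yang and Y. Zhang, {\it Lipschitz classification of Bedford--McMullen carpets with uniform horizontal fibers}, arXiv:2007.11397.

\end{thebibliography}

\end{document}
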